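\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mon}{Mon}

\begin{document}

\title[Minimally reducible pairs over $\Q$ by counting]{Minimally reducible pairs in the Hilbert--Siegel problem over $\Q$: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"onig recently completed the solution of the Hilbert--Siegel problem over $\Q$. His main theorem says that a polynomial with solvable monodromy group and a Siegel function with two poles can form a minimally reducible pair only in degrees $8$ and $16$, where three families exist. We give a short and self-contained proof. The degrees are found by counting subsets of $\Z/n$ under the action of the affine group, and the families are derived by hand. We need neither structure theorems for monodromy groups of composite polynomials nor computer searches.
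\end{abstract}
\maketitle

\section{Introduction and main results}

Let $f\in\Q[X]$. The \emph{Hilbert--Siegel problem} is to find, with finitely many exceptions, the integers $t_0$ for which $f(X)-t_0$ is reducible. Siegel's theorem on integral points turns it into a question about the curves $f(X)=g(Y)$ in which $g\in\Q(X)$ is a \emph{Siegel function over $\Q$}, meaning that $g$ has either one pole or two poles of equal order. A pair $(f,g)$ is \emph{reducible} if this curve is reducible over $\Q$. A reducible pair is \emph{minimally reducible} if it becomes irreducible whenever $f$ or $g$ is replaced by a proper left-factor. Here $f_1$ is a proper left-factor of $f$ if $f=f_1\circ f_2$ with $f_1,f_2\in\Q(X)$ and $\deg(f_2)>1$.

Indecomposable polynomials were treated by Fried \cite{Fried74,Fried86}, and the exceptional quintics by D\`ebes and Fried \cite{DF}. Behajaina, K\"onig and Neftin \cite{BKN} determined the minimally reducible pairs in which $g$ is a polynomial, or $f$ has odd degree or nonsolvable monodromy group. K\"onig \cite[Theorem 1.1]{Koe} settled the remaining case as follows.

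\begin{theorem}\label{thm:main}
Suppose that a polynomial $f\in\Q[X]$ with solvable monodromy group and a Siegel function $g$ over $\Q$ with $|g^{-1}(\infty)|=2$ form a minimally reducible pair. Then $\deg(f)=8$ and $\deg(g)=16$. Conversely, such pairs exist, and they form the three explicit families of Proposition \ref{prop:families}.
\end{theorem}

The proof in \cite{Koe}, which is the only earlier one we know of, builds on the diagonality and large kernel theorems of \cite{BKN,BKN2}. It extends them by means of cyclic codes and then eliminates the possible right-factors of $f$ of composition length up to four. This involves Magma searches among groups of degrees $8$, $16$ and $32$.

We give a direct proof which uses none of these ingredients. The degrees come from the following statement on permutation groups. Write $\AGL_1(n)$ for the group of all maps $x\mapsto ux+c$ on $\Z/n$ with $u$ a unit, and $\sigma$ for the translation $x\mapsto x+1$.

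\begin{theorem}\label{thm:group}
Let $A\ge\AGL_1(n)$ be a solvable permutation group on $\Z/n$, and let $H\le A$. Assume:
\begin{itemize}
\item[(a)] $H$ is intransitive, and every larger subgroup of $A$ is transitive;
\item[(b)] $H$ is transitive on each block system of $A$ with blocks of size $>1$;
\item[(c)] $\sigma$ has exactly two cycles on $A/H$, both of length $n$.
\end{itemize}
Then $n=8$, the minimal blocks of $A$ have size $2$ or $4$, and $H$ is the stabilizer of a set containing exactly one point from each of them.
\end{theorem}

\subsubsection*{Ideas of proof}
An orbit of $H$ has exactly $2n$ images under $A$, and each of them meets all minimal blocks in the same number of points. Suppose that these blocks have prime size $p$. A multiplier argument bounds the power of $p$ in $n$. If $n$ had another prime divisor, we could count the images through two or three suitable points, and the result would violate a divisibility condition. Blocks of size $4$ are handled by looking at two of them at a time. Only the minimal blocks, which correspond to the right-most factor of $f$, are ever examined. This is carried out in Section \ref{sec:proof}. The last assertion of Theorem \ref{thm:group} then allows us to write down the curve belonging to $g$, and Section \ref{sec:ex} obtains the families from it.

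Several of the tools are old. Combining the branch cycle argument with multipliers of subsets of $\Z/n$ is Fried's method for indecomposable polynomials \cite{Fried73,Fried86}. Lemma \ref{lem:pairs} uses Schur's $p$-th power argument \cite{Schur}, \cite[\S23]{Wie}; Schur's method was applied to composite polynomials by Pakovich and Muzychuk \cite{PM}. The count of triples in Proposition \ref{prop:prime} adapts the familiar proof that Hadamard matrices of order $>2$ have order divisible by $4$. The three families are those of \cite[Section 7]{Koe}, where the third is traced to M\"uller \cite{Mue}.

Our argument exploits the base field $\Q$ throughout, via the inclusion $\AGL_1(n)\le A$. It therefore does not recover the intermediate results of \cite{Koe} over other number fields.

\section{Some prerequisites}

The three lemmas of this section are standard, and we include their short proofs.

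\subsection{Monodromy groups}
The monodromy group $\Mon(f)$ of $f\in\Q[X]$ is the Galois group of $f(X)-t$ over $\Q(t)$, acting on the roots.

\begin{lemma}\label{lem:affine}
Let $n=\deg(f)$. The roots of $f(X)-t$ can be labeled by $\Z/n$ so that $\Mon(f)\ge\AGL_1(n)$ and $\sigma$ generates an inertia group over $t=\infty$.
\end{lemma}

\begin{proof}
Write $t=aT^n$, where $a$ is the leading coefficient of $f$. By Hensel's lemma, $f(X)-t$ has a root $\phi(T)=T+c_0+c_1T^{-1}+\cdots$ in $\Q((1/T))$. Its roots are then the series $\phi(\zeta^xT)$ for $x\in\Z/n$, where $\zeta$ is a primitive $n$-th root of unity. The automorphism $\zeta\mapsto\zeta^u$, $T\mapsto\zeta^cT$ of $\Q(\zeta)((1/T))$ fixes $t$ and induces $x\mapsto ux+c$. The automorphisms with $u=1$ give the inertia group.
\end{proof}

\begin{lemma}\label{lem:primitive}
A solvable primitive group of degree $d>1$ containing a $d$-cycle is either a subgroup of $\AGL_1(d)$ with $d$ prime, or $S_4$ with $d=4$.
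\end{lemma}

\begin{proof}
A solvable primitive group is affine, so $d=p^a$ and the group lies in $\AGL_a(p)\le\GL_{a+1}(p)$. A unipotent matrix of size $a+1$ can have order $p^a$ only if $p^{a-1}<a+1$. Thus $a=1$ or $d=4$. The only primitive group of degree $4$ containing a $4$-cycle is $S_4$.
\end{proof}

\subsection{Minimal reducibility}
Let $f\in\Q[X]$ and $g\in\Q(X)$ be nonconstant. Let $A$ be the Galois group of the joint splitting field of $f(X)-t$ and $g(Y)-t$ over $\Q(t)$, and let $H$ be the stabilizer of a root $y$ of $g(Y)-t$. The second assertion below is due to Fried \cite[Proposition 2]{Fried73}.

\begin{lemma}\label{lem:minimal}
The pair $(f,g)$ is minimally reducible if and only if conditions {\rm(a)} and {\rm(b)} of Theorem \ref{thm:group} hold for the action of $A$ on the roots of $f(X)-t$. In that case $A$ acts faithfully both on these roots and on $A/H$.
\end{lemma}

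\begin{proof}
By L\"uroth's theorem, the left-factors of $g$ correspond to the subgroups containing $H$, and those of $f$ correspond to the block systems. A pair of left-factors is irreducible exactly when the subgroup is transitive on the block system. This gives the equivalence.

Assume (a) and (b), and let $M_f$ and $M_g$ be the kernels of the two actions, so that $M_f\cap M_g=1$. The group $HM_f$ is intransitive, so $M_f\le H$ by (a). Hence $M_f\le M_g$ and $M_f=1$. If $M_g\neq 1$, its orbits on the roots of $f(X)-t$ are blocks of size $>1$. They are permuted transitively by $H$, by (b). Since $M_g\le H$, this makes $H$ transitive, contrary to (a).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preparatory results}
Let $A$ and $H$ be as in Theorem \ref{thm:group}. Choose a shortest orbit $B_0$ of $H$, and let $\cB$ be the set of its images under $A$. By (a), $H$ is the full stabilizer of $B_0$. So (c) says:
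\begin{equation}\label{eq:free}
|\cB|=2n,\text{ and the translations act freely on $\cB$, with two orbits.}
\end{equation}
In particular $n\ne4$, since $\binom42<8$.

As $A$ contains the translations, each block system consists of the cosets of a subgroup of $\Z/n$. Let $D$ be minimal among the nonzero subgroups which are blocks, allowing $D=\Z/n$. We call its cosets \emph{fibers}. Put $d=|D|$ and $m=n/d$, so that $D$ is generated by $m$. The stabilizer of $D$ acts primitively on $D$, and $\sigma^m$ induces a $d$-cycle there. By Lemma \ref{lem:primitive}, $d$ is a prime or $4$. Let $p$ be the prime dividing $d$.

By (b), $B_0$ meets every block of size $e>1$ in exactly $e|B_0|/n$ points. In particular, each member of $\cB$ meets each fiber in the same number $k$ of points, where $0<k\le d/2$. Moreover $e|B_0|/n=ek/d$ is an integer, so
\begin{equation}\label{eq:blocks}
\text{every block of size $>1$ has size divisible by $p$.}
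\end{equation}
This is a form of the right-uniqueness proved in \cite[Proposition 2.17]{BKN}.

\begin{lemma}\label{lem:multiplier}
Suppose that $p\nmid k$. Then $p^2\nmid n$ if $p$ is odd, and $16\nmid n$ if $p=2$.
\end{lemma}

\begin{proof}
Assume the contrary. Then $p\mid m$, and $u=1+n/p$ has order $p$ in $(\Z/n)^\times$. It is a square: this is clear for odd $p$, and $u=(1+n/4)^2$ for $p=2$. The units permute the two orbits in \eqref{eq:free}, so $u$ preserves both. Hence $B_0$ is stabilized by a map $\tau\colon x\mapsto ux+c$.

Now $\tau^p$ is the translation by $(1+u+\dots+u^{p-1})c$, which equals $pc$ for odd $p$ and $2(1+n/4)c$ for $p=2$. So $pc=0$ by \eqref{eq:free}. Writing $c=jn/p$, we get $\tau(x)=x+(x+j)n/p$. Since $p\mid m$, the map $\tau$ acts on the fiber $1-j+D$ as the translation by $n/p$. The $k$ points of $B_0$ in this fiber thus fall into cycles of length $p$, contradicting $p\nmid k$.
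\end{proof}

\subsection{Fibers of prime size}

\begin{lemma}\label{lem:pairs}
Suppose that $d=p$. Any two distinct points whose difference has order prime to $p$ lie together in exactly $2nk^2/p^2$ members of $\cB$.
\end{lemma}

\begin{proof}
We may take the points to be $0$ and $x$. Let $S$ be the orbit of $x$ under the stabilizer $A_0$ of $0$. The fibers meeting $S$ all meet it in the same number $j$ of points. We claim that $j=p$.

The $A$-orbit of $(0,x)$ is the directed graph with edges $(z,z+s)$, where $z\in\Z/n$ and $s\in S$. The number of walks of length $p$ from $0$ to $z$ depends only on the $A_0$-orbit of $z$. These walks correspond to the tuples $(s_1,\dots,s_p)\in S^p$ with sum $z$. Cyclic rotation of the tuples shows that their number is congruent modulo $p$ to
\[
|\{s\in S: ps=z\}|=\begin{cases} j&\text{if } z\in pS,\\ 0&\text{otherwise,}\end{cases}
\]
where $pS=\{ps:s\in S\}$, and where we used that $D$ is the kernel of multiplication by $p$.

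If $j<p$, it follows that $pS$ is $A_0$-invariant. Now $px$ has the same order as $x$, so it is a unit multiple of $x$ and lies in $S$. Hence $pS$ meets $S$ and therefore contains it, which forces $pS=S$. So the nonzero subgroup $\langle S\rangle$ has order prime to $p$. But it is a connected component of our graph and hence a block. This contradicts \eqref{eq:blocks} and proves the claim.

Exactly $2nk/p$ members of $\cB$ contain $0$, and each of them contains $k$ of the $p$ points of $x+D$. These $p$ points occur equally often because $x+D\subseteq S$.
\end{proof}

\begin{proposition}\label{prop:prime}
If $d=p$, then $n=8$, and hence $d=2$ and $k=1$.
\end{proposition}

\begin{proof}
Since $0<k<p$, Lemma \ref{lem:multiplier} applies. Suppose that $n$ is not a power of $p$, and choose $x\ne0$ of order prime to $p$. By Lemma \ref{lem:pairs}, $2nk^2/p^2$ is an integer. For odd $p$ this contradicts Lemma \ref{lem:multiplier}. So $p=2$ and $k=1$, and the complement of any $B\in\cB$ is $B+n/2\in\cB$.

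Let $\nu$ be the number of members of $\cB$ containing all of the three points $0,x,2x$. Taking complements, $\nu$ is also the number containing none of them. Each of the points lies in $n$ members, and each two lie in $n/2$ members by Lemma \ref{lem:pairs}. Inclusion--exclusion gives
\[
\nu=2n-3n+3\cdot\frac n2-\nu,\qquad\text{that is,}\qquad \nu=\frac n4 .
\]
Write $n=2^an'$ with $n'$ odd. The units $u\equiv1\pmod{n'}$ form a group $U$ of order $2^{a-1}$ which fixes $0,x,2x$, and so permutes these $\nu$ sets. It does so freely. Indeed, for $1\ne u\in U$ the element $u-1$ has even additive order, so $uz=z+n/2$ for some $z$. Any $B\in\cB$ contains exactly one of $z$ and $uz$, whence $uB\ne B$. Thus $\nu/|U|=n'/2$ is an integer, which is absurd.

So $n$ is a power of $p$. As $n\neq4$, Lemma \ref{lem:multiplier} leaves $n=8$ and $n=p$. In the latter case $A=\AGL_1(p)$ by Lemma \ref{lem:primitive}. The intransitive subgroup $H$ contains no nontrivial translation, so it is cyclic and fixes a point. Then $|B_0|=1$ and $|\cB|=n$, contrary to \eqref{eq:free}.
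\end{proof}

\subsection{Fibers of size four}
The next lemma does not involve $H$, and we will use it again for the converse. It takes the place of the large kernel theorems of \cite{BKN,BKN2}. Write $V_4$ for the normal Klein subgroup of $S_4$.

\begin{lemma}\label{lem:klein}
Let $A$ be a permutation group on $\Z/n$ containing $\sigma$. Suppose that $A$ has a system of minimal blocks (fibers) of size $4$, and no block of odd size $>1$. Let $K$ be the kernel of the action on the set of fibers, and let $N=K''$ be its second derived subgroup. Then $K$ induces $S_4$ and $N$ induces $V_4$ on each fiber, and $N$ induces $V_4\times V_4$ on any two fibers.
\end{lemma}

\begin{proof}
The stabilizer of a fiber induces $S_4$ on it. The group induced by $K$ is normal in $S_4$ and contains the $4$-cycle given by $\sigma^{n/4}$. So $K$, $K'$ and $N$ induce $S_4$, $A_4$ and $V_4$.

The classes of points with equal stabilizer in $K$ form a block system of $A$. The class of $0$ is a subgroup not containing $n/2$, so it has odd order and is trivial. Thus distinct points have distinct stabilizers in $K$. Since every subgroup of index $4$ in $S_4$ is a point stabilizer, $K$ has different kernels on any two fibers.

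These two kernels have the same index, so each induces a nontrivial normal subgroup of $S_4$ on the other fiber. Hence the image of $K$ in $S_4\times S_4$ contains $V_4\times1$ and $1\times V_4$. As $[V_4,A_4]=V_4$, so do the images of $K'$ and $K''$.
\end{proof}

We return to the setting of Theorem \ref{thm:group}. If $d=4$, then Lemma \ref{lem:klein} applies by \eqref{eq:blocks}, and $N$ is a normal $2$-subgroup of $A$. The two cases in the next proof, and the free action in the first of them, also occur in \cite[Lemma 6.8]{Koe}.

\begin{proposition}\label{prop:four}
If $d=4$, then $n=8$ and $k=1$.
\end{proposition}

\begin{proof}
We know that $k\in\{1,2\}$, and $m\ge2$ because $n\ne4$.

\emph{Case 1: $k=1$.} An element of $N$ stabilizing a member of $\cB$ fixes a point in every fiber, and so is trivial. Hence $|N|$ divides $|\cB|=8m$. Now $|N|\ge16$ by Lemma \ref{lem:klein}, and $4\nmid m$ by Lemma \ref{lem:multiplier}. So $|N|=16$ and $m\equiv2\pmod 4$. The kernels of $N$ on the $m$ fibers then have order $4$ and pairwise trivial intersections. Thus $3m\le15$, and $m=2$.

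\emph{Case 2: $k=2$.} We derive a contradiction. As $K$ induces $S_4$ on $D$, the six pairs in $D$ occur equally often as $B\cap D$ with $B\in\cB$. So $6\mid 8m$, which gives $m\ge3$, and we can choose $B$ with $B\cap D=\{0,2m\}$. Since $B+2m\ne B$, there is a fiber $\Delta$ which $B$ meets in a set of the form $\{x,x+m\}$. For $B'=B+m$ we have
\[
B'\cap D=D\setminus B,\qquad B'\cap\Delta=\{x+m,x+2m\}.
\]
No element of $V_4$ maps $B\cap\Delta$ to $B'\cap\Delta$. Hence $B'$ is not in the $N$-orbit $\mathcal O$ of $B$.

The orbit $\mathcal O$ has $2$-power size and is a block for the action of $A$ on $\cB$. By \eqref{eq:free}, its stabilizer $C$ in $\langle\sigma\rangle$ acts freely on it, with at most two orbits. So $C$ is a $2$-group. It does not contain the element $\sigma^m$ of order $4$, whence $|C|\le2$ and $|\mathcal O|\le4$. But by Lemma \ref{lem:klein}, the part of $B$ lying in any two fibers already has four images under $N$. Therefore \emph{an element of $N$ which preserves $B$ on two fibers preserves $B$.} By conjugation, the same holds for $B'$.

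Take a third fiber $\Delta'$. By Lemma \ref{lem:klein}, some $\gamma\in N$ is trivial on $\Delta'$ and interchanges $x$ and $x+m$. It preserves $B$ on $\Delta$ and $\Delta'$, hence on $D$. So it preserves $B'$ on $D$ and $\Delta'$, hence on $\Delta$. But it maps $x+m\in B'$ to $x\notin B'$.
\end{proof}

\subsection{Proof of the main theorem}
Propositions \ref{prop:prime} and \ref{prop:four} together prove Theorem \ref{thm:group}.

Let $(f,g)$ be as in Theorem \ref{thm:main}, and put $n=\deg(f)$. By Lemmas \ref{lem:minimal} and \ref{lem:affine}, the joint splitting field has Galois group $A=\Mon(f)\ge\AGL_1(n)$, and the stabilizer $H$ of a root of $g(Y)-t$ satisfies (a) and (b). The cycle lengths of $\sigma$ on $A/H$ are the two pole orders of $g$. These are equal, and the action is faithful, so both are $n$. This is (c). Theorem \ref{thm:group} now gives $\deg(f)=8$ and $\deg(g)=16$. The converse is Proposition \ref{prop:families} below. \qed

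\section{Explicit computations}\label{sec:ex}

Call $(f,g)$ \emph{equivalent} to $(\lambda\circ f\circ\mu,\lambda\circ g\circ\eta)$ whenever $\lambda,\mu\in\Q[X]$ and $\eta\in\Q(X)$ have degree $1$. All three families come from the conic
\begin{equation}\label{eq:conic}
v^2-2w^2=\kappa,\qquad \kappa\in\Q.
\end{equation}
A function field $\Q(v,w)$ with this relation contains $\sqrt2$ if $\kappa=0$. Otherwise it is rational over $\Q$ exactly when the conic has a rational point. So it is rational if and only if $\kappa=\alpha^2-2\beta^2$ for some $(\alpha,\beta)\in\Q^2\setminus\{(0,0)\}$. The conic is then parameterized by $v+w\sqrt2=(\alpha+\beta\sqrt2)(Y+\sqrt2)/(Y-\sqrt2)$, that is,
\begin{equation}\label{eq:param}
v=\frac{\alpha(Y^2+2)+4\beta Y}{Y^2-2},\qquad w=\frac{\beta(Y^2+2)+2\alpha Y}{Y^2-2}.
\end{equation}

\begin{proposition}\label{prop:families}
Up to equivalence, the pairs satisfying the hypotheses of Theorem \ref{thm:main} are exactly the following. Here $\kappa=\alpha^2-2\beta^2\ne0$ with $\alpha,\beta\in\Q$, and $v,w$ are given by \eqref{eq:param}.
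\begin{itemize}
\item[1)] For $r,s\in\Q$ with $r\ne0$ and $r-2s=\kappa$,
\[
f=X^2(X^2+r)(X^2+s)^2,\qquad g=-\tfrac14(w^2+r-s)^2(3w^2+2vw+r-s)^2.
\]
\item[2)] The same formulas with $r=0$ and $s=-\kappa/2$, which become
\[
f=X^4(X^2-\kappa/2)^2,\qquad g=-\tfrac1{64}v^4(v+2w)^4.
\]
\item[3)] The pairs
\begin{align*}
f&=\bigl(X^4+(2\kappa-8)X^2+8\kappa X+\kappa^2-12\kappa+8\bigr)^2,\\
g&=64\bigl(2v(w-2)-3(w-1)^2+4-\kappa\bigr)\bigl(v(w-1)(w-2)-(w-1)^3+\kappa\bigr)^2.
\end{align*}
\end{itemize}
The indecomposable factors of $f$ have degrees $(4,2)$, $(2,2,2)$ and $(2,4)$, respectively.
\end{proposition}

The rest of the section proves this. Each listed $f$ is composed of polynomials of degree at most $4$, so $\Mon(f)$ is solvable. The only poles of $v$ and $w$ are simple poles at $Y=\pm\sqrt2$, where $v/w=\pm\sqrt2$. At these points $g/w^8$ takes the nonzero values $-\frac14(3\pm2\sqrt2)^2$ in 1) and 2), and $64(\pm2\sqrt2-3)(\pm\sqrt2-1)^2$ in 3). So each listed $g$ is a Siegel function of degree $16$, with two real conjugate poles of order $8$.

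Now consider any $f=f_1\circ f_2$ of degree $8$, with $f_1,f_2\in\Q[X]$ and $f_2$ indecomposable of degree $2$ or $4$. Let $B$ be a \emph{transversal}, that is, a set of roots of $f(X)-t$ containing one root from each fiber of $f_2$. Let $H$ be its stabilizer in $A=\Mon(f)$. The fixed field $L$ of $H$ is generated over $\Q(t)$ by the coefficients of $\prod_{x\in B}(X-x)$. By Theorem \ref{thm:group}, every pair in Theorem \ref{thm:main} arises from such data, with $L=\Q(y)$ and $t=g(y)$. We therefore have two tasks:
\begin{itemize}
\item[(i)] to decide when $L$ is rational over $\Q$, and to compute $g$ in that case;
\item[(ii)] to show that the orbits of $H$ are then $B$ and its complement.
\end{itemize}
Statement (ii) implies (a), since an intransitive subgroup containing $H$ must stabilize $B$. It also implies (b), since the subgroups of $\Z/8$ form a chain, so that every block of size $>1$ is a union of fibers. Hence (ii) gives minimal reducibility by Lemma \ref{lem:minimal}.

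\subsection{Examples with a quadratic right-factor}
Up to equivalence, $f=X^2q(X^2)$ with $q=X^3+aX^2+bX+c$.

(i) Write $P=\prod_{x\in B}(X-x)=X^4+vX^3+eX^2+e_3X+e_4$. The identity $P(X)P(-X)=f(X)-t$ reads
\[
a=2e-v^2,\qquad b=e^2+2e_4-2ve_3,\qquad c=2ee_4-e_3^2,\qquad t=-e_4^2 .
\]
With $z=e_3-ve$, these equations give $L=\Q(v,z)$ and
\[
v^2=2e-a,\qquad z^2=-q(-e).
\]
In particular $e$ is transcendental. If $q$ is separable, then $L$ contains the field $\Q(e,z)$ of genus $1$ and is not rational. So let $q=(X+r)(X+s)^2$ with $r,s\in\Q$, and put $w=z/(e-s)$. Then $e=w^2+r$ and $L=\Q(v,w)$, and \eqref{eq:conic} holds with $\kappa=r-2s$. Finally, using $b=2rs+s^2$, $e_3=ve+w(e-s)$ and $v^2=2e-r-2s$, we get
\[
2e_4=b-e^2+2ve_3=(e-s)(3e-2r-s+2vw).
\]
Substituting $e=w^2+r$ into $t=-e_4^2$ gives families 1) and 2).

A quartic is decomposable exactly when its roots split into two pairs with equal sums. The roots of $f_1=Xq(X)$ are $0,-r,-s,-s$, and $r\ne2s$. So $f_1$ is decomposable exactly when $r=0$.

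(ii) Label the roots as in Lemma \ref{lem:affine}. Since $[A:H]=\deg(g)=16$, the group $A$ is transitive on the $16$ transversals, and we may take $B=\{0,1,2,3\}$. The group $H$ acts faithfully on $B$, and in the same way as on the complement of $B$ and on the set $\Z/4$ of fibers. It contains $x\mapsto3-x$.

Suppose that $H$ is intransitive on $B$, so that its orbits there are $\{0,3\}$ and $\{1,2\}$. Then $H$, and hence $A$, is a $2$-group. So $A$ acts on the fibers as the dihedral group $\AGL_1(4)$, in which the stabilizer of $\{0,3\}$ has order $2$. Thus $|H|=2$ and $|A|=32$, that is, $A=\AGL_1(8)$. Also $f_1$ is decomposable, because $\AGL_1(4)$ is imprimitive. So $f=X^4(X^2+s)^2$ with $s\ne0$, and an inertia generator over $t=0$ has cycle type $(4,2,2)$. Its square is nontrivial and has fixed points. This is impossible, since every square in $\AGL_1(8)$ is a translation.

\subsection{Examples with a quartic right-factor}
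Up to equivalence, $f=h^2$ with $h=X^4+aX^2+bX+c$. Indecomposability of $h$ means that $b\ne0$.

(i) Write $B=\{\xi+\sqrt W,\xi-\sqrt W\}$, so that $L=\Q(t,\xi,W)$, and put $z=W+3\xi^2+a/2$. Expansion gives
\[
h(\xi\pm\sqrt W)=z^2-R(\xi)\pm\sqrt W\,(4\xi z-8\xi^3+b),
\]
where $R=8X^4+2aX^2-bX+a^2/4-c$. These two values of $h$ are the two square roots of $t$. Hence
\[
z^2=R(\xi),\qquad t=(z-3\xi^2-a/2)(4\xi z-8\xi^3+b)^2,\qquad L=\Q(\xi,z).
\]
If $R$ is separable, then $L$ has genus $1$. So let $\rho$ be a multiple root of $R$. As $b\neq0$ and there is no cubic term, $R/8$ is not a square. Thus $\rho$ is unique, hence rational, and
\[
R=4(X-\rho)^2\bigl(2(X+\rho)^2+\kappa\bigr)
\]
for some $\kappa\in\Q$. Here $8\rho\kappa=b\ne0$. Replacing $h$ by $\rho^{-4}h(\rho X)$, we may assume that $\rho=1$. Comparing coefficients then gives $a=2\kappa-8$, $b=8\kappa$ and $c=\kappa^2-12\kappa+8$. The elements $v=z/(2\xi-2)$ and $w=\xi+1$ generate $L$ and satisfy \eqref{eq:conic}. Substituting them into the formula for $t$ gives family 3).

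(ii) Lemma \ref{lem:klein} applies to $A$. The group $N=V_4\times V_4$ is transitive on the transversals, so $A=NH$ and $K=N(H\cap K)$. Hence $H$ interchanges the two fibers, and $H\cap K$ induces a full point stabilizer $S_3$ on each. The orbits of $H$ are therefore $B$ and its complement. This completes the proof of Proposition \ref{prop:families}, and with it that of Theorem \ref{thm:main}. \qed

\end{document}
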